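\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Dia}{\Diamond}
\newcommand{\hs}{\heartsuit}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lgc}[1]{\mathsf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Uniform Lyndon Interpolation for Non-normal Logics with Iterative Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
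\maketitle

\begin{abstract}
Uniform Lyndon interpolation is proved for large classes of non-normal modal logics whose axioms contain nested modalities. Every extension of $\lgc{E}$ by modal reduction principles has the property, and so does every extension of the monotone logic $\lgc{MNP}$ by reduction principles between non-empty modalities. Some of these logics are finitely axiomatizable and undecidable. The monotone counterparts of $\lgc{K4}$ and $\lgc{S4}$ have the property as well. As a consequence, Craig, Lyndon, uniform and uniform Lyndon interpolation are determined for all logics axiomatized by any combination of $M$, $C$, $N$, $P$, $D$, $T$, $B$, $4$ and $5$. Every failure in this family involves the aggregation axiom $C$. The method extends to conditional logics and to non-classical bases: each of the four properties is preserved when a lattice-based logic is expanded by monotone connectives subject to arbitrary guarded inequalities.
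\\

\noindent\textbf{keywords.} non-normal modal logics, conditional logics, modal reduction principles, uniform interpolation, uniform Lyndon interpolation.
\end{abstract}

\section{Introduction}
A logic has the uniform interpolation property (UIP) if the interpolant of an implication can be chosen from the premise and the shared vocabulary alone. Uniform Lyndon interpolation (ULIP), introduced by Kurahashi \cite{Kur}, asks in addition that polarities be respected. It implies UIP as well as Lyndon interpolation (LIP) and Craig interpolation (CIP). Since Pitts proved UIP for intuitionistic logic \cite{Pitts}, a central problem has been to explain which logics have it. The logics $\lgc{K}$, $\lgc{KD}$ and $\lgc{KT}$ do, whereas $\lgc{S4}$ and $\lgc{K4}$ do not \cite{GZ,Bil,Kur}. This suggests that the danger lies in \emph{iterative} axioms, those with nested modalities.\\

Non-normal modal logics allow this explanation to be tested, because they separate the ingredients of normality. The least of them, $\lgc{E}$, only permits replacement of equivalents. Monotonicity $(M)$, aggregation $(C)$ and necessitation $(N)$ can then be added one at a time \cite{Chellas}. The classical family of iterative axioms consists of the \emph{modal reduction principles} $\mu p\to\nu p$, where $\mu$ and $\nu$ are words in $\Box$ and $\Dia$ \cite{vB}. It contains $(D)$, $(T)$, $(B)$, $(4)$, $(5)$ and the axioms of Geach and McKinsey. We call such a principle \emph{guarded} if both words are non-empty.\\

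Earlier work on uniform interpolation in this area concerns mostly non-iterative axioms. Santocanale and Venema proved UIP for $\lgc{M}$ \cite{SV}, and coalgebraic criteria for logics of rank one were given in \cite{Pat,SSP}. Akbar Tabatabai, Iemhoff and Jalali \cite{AIJ}, whose paper is our starting point, used terminating sequent calculi to prove ULIP for $\lgc{E}$, $\lgc{M}$, $\lgc{EN}$, $\lgc{MN}$, $\lgc{MC}$, $\lgc{K}$ and their conditional versions. They also showed that $\lgc{EC}$ and $\lgc{ECN}$ lack CIP, and in \cite{AIJ2} they treated the intuitionistic version of $\lgc{M}$.

For iterative axioms, the results known to us are of two kinds. The first kind is non-uniform. Hansen \cite{Han} and Lipparini \cite{Lip} proved amalgamation theorems for certain monotone operations, and Dvorkin \cite{Dv1,Dv2} proved LIP for the extensions of $\lgc{M}$ by variable-free axioms and axioms $\alpha(p)\to\Dia p$ with $\alpha$ positive, a class that includes $\lgc{M4}$ and $\lgc{MT4}$. The second is Sato's ULIP for the pure logic of necessitation with one axiom $\Box^np\to\Box^mp$ \cite{Sato}. That setting does not assume replacement of equivalents.\\

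We show that, without aggregation, iteration is harmless to a surprising extent.
\begin{enumerate}
\item Every extension of $\lgc{E}$ by reduction principles has ULIP (Theorem~\ref{thm:E}).
\item Every extension of $\lgc{MNP}=\lgc{M}+\Box\top+\neg\Box\bot$ by guarded reduction principles has ULIP, and one recursion gives the interpolants for all of them (Theorem~\ref{thm:M}). The same holds for $\lgc{M4}$, $\lgc{M5}$ and $\lgc{M45}$. The conditional versions have UIP (Theorem~\ref{thm:cond}). The logic $\lgc{MT4}$, which is $\lgc{S4}$ without $(C)$ and $(N)$, also has ULIP (Theorem~\ref{thm:MT4}).
\item Let $X\subseteq\{M,C,N,P,D,T,B,4,5\}$. The logic $\lgc{E}+X$ lacks CIP if $X$ contains $C$ but not $M$. It has LIP but not UIP if $X$ contains $M$, $C$ and $4$ but neither $B$ nor $5$. In all other cases it has ULIP (Theorem~\ref{thm:class}).
\item Each of CIP, LIP, UIP and ULIP is preserved when monotone connectives of any arity, subject to any set of guarded inequalities, are added to a lattice-based logic (Theorem~\ref{thm:transfer}). This applies to intuitionistic, substructural and normal modal bases.
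\end{enumerate}
The second result fails if $(C)$ or the unguarded principle $(B)$ is allowed. It also covers undecidable logics, so it cannot be obtained by terminating proof search.\\

Our proofs are algebraic. For the monotone results we label each proposition with a set of its consequences in the target vocabulary. The labels form an ordered structure that satisfies the axioms, but they do not form a Boolean algebra. We exhibit them as an order retract of a Boolean algebra and observe that guarded axioms lift along retractions. Models made of pairs of types, which we also use, go back to Visser \cite{Visser} and to the bisimulation products of Marx \cite{Marx}. The reduction to interpolation in the base logic in Section~\ref{sec:base} is related to Sato's propositionalization.\\

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:pos} contains the positive results over classical logic, and Section~\ref{sec:base} the theorem for arbitrary bases. Section~\ref{sec:neg} contains the negative results, and Section~\ref{sec:class} the classification.

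\section{Preliminaries}\label{sec:prel}
Modal formulas are built from the literals $p$, $\neg p$ and the constants $\bot$, $\top$ by $\wedge$, $\vee$, $\Box$ and $\Dia$. Negation is extended to all formulas by the De Morgan laws and $\neg\Box\phi=\Dia\neg\phi$, and implication is defined from it. The letter $\hs$ ranges over $\{\Box,\Dia\}$. A formula is \emph{basic} if it is a literal or has the form $\hs\phi$.

The set of literals from which $\phi$ is built is $\lit(\phi)$. Thus $p\in\lit(\phi)$ means that $p$ occurs positively, and $\neg p\in\lit(\phi)$ that it occurs negatively. A \emph{vocabulary} is a set $\tau$ of literals. It is \emph{symmetric} if it equals $\neg\tau=\{\neg\ell:\ell\in\tau\}$. We put $\Fm(\tau)=\{\phi:\lit(\phi)\subseteq\tau\}$.

A \emph{logic} is a set of formulas that contains the tautologies and is closed under modus ponens, substitution, and the rule that infers $\Box\phi\leftrightarrow\Box\psi$ from $\phi\leftrightarrow\psi$. When the logic $L$ is clear, $\phi\le\psi$ means $L\vdash\phi\to\psi$, and $\equiv$ is provable equivalence.

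\begin{definition}\label{def:int}
A logic has \emph{LIP} if, whenever $\phi\in\Fm(\rho)$, $\theta\in\Fm(\tau)$ and $\phi\le\theta$, there is $\chi\in\Fm(\rho\cap\tau)$ with $\phi\le\chi\le\theta$. It has \emph{ULIP} if for all $\phi\in\Fm(\rho)$ and all $\tau$ there is $\exists_\tau\phi\in\Fm(\rho\cap\tau)$ such that
\[
\phi\le\theta\iff\exists_\tau\phi\le\theta\qquad\text{for all }\theta\in\Fm(\tau).
\]
\emph{CIP} and \emph{UIP} are the same conditions for symmetric $\rho$ and $\tau$ only.
\end{definition}

The universal interpolant is $\forall_\tau\phi=\neg\exists_{\neg\tau}\neg\phi$. Removing one literal at a time shows that the definition agrees with that of \cite{AIJ}.

\subsection{Non-normal modal and conditional logics}
The least logic is $\lgc{E}$, and $L+X$ is the least logic containing $L\cup X$. We use the following axioms.
\[
\begin{array}{llll}
(M)&\Box(p\wedge q)\to\Box p\wedge\Box q\qquad&(C)&\Box p\wedge\Box q\to\Box(p\wedge q)\\
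(N)&\Box\top&(P)&\neg\Box\bot\\
(D)&\Box p\to\Dia p&(T)&\Box p\to p\\
(B)&p\to\Box\Dia p&(4)&\Box p\to\Box\Box p\\
(5)&\Dia p\to\Box\Dia p
\end{array}
\]
We write $\lgc{M}=\lgc{E}+(M)$ and name extensions by appending letters. Throughout, $\Theta$ is a subset of $\{(N),(P)\}$.

Let $S=\{\Box,\Dia\}^*$, with empty word $\eps$. The word $\mu^d$ results from $\mu$ by interchanging the two letters. The \emph{dual} of a reduction principle $\mu p\to\nu p$ is $\nu^dp\to\mu^dp$, and a logic that contains one contains the other. All logics $\lgc{M}+\Gamma+\Theta$ with $\Gamma$ a set of reduction principles are consistent, since $\Box$ can be read as the identity.

In the conditional language we write $\Box_\alpha\beta$ for $\alpha\triangleright\beta$ and $\Dia_\alpha\beta$ for $\neg(\alpha\triangleright\neg\beta)$. As in \cite{AIJ}, antecedents count as negative:
\[
\lit(\Box_\alpha\beta)=\lit(\neg\alpha)\cup\lit(\beta),\qquad \lit(\Dia_\alpha\beta)=\lit(\alpha)\cup\lit(\beta).
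\]
The logic $\lgc{CM}+\Gamma+\Theta$ has replacement of equivalents in both arguments of $\triangleright$. Its axioms are $(M)$, $\Gamma$ and $\Theta$, with $\Box,\Dia$ read as $\Box_r,\Dia_r$ for a fresh variable $r$.

\subsection{Algebras and translations}
An \emph{$L$-algebra} is a Boolean algebra with a unary operation $\Box$ that validates $L$, where $\Dia=\neg\Box\neg$. It suffices to check the axioms of $L$. We write $F$ for the Lindenbaum algebra of $L$ and identify formulas with their classes. The classes of the formulas in $\Fm(\tau)$ form a bounded sublattice $F_\tau$, which is closed under $\Box$ and $\Dia$.

The next lemma is a variant of an argument used in \cite{Bil,Kur}.

\begin{lemma}\label{lem:trans}
Let $L\subseteq L'=\lgc{E}+X$, and let $\beta(p)\in\Fm(\{p\})$ satisfy $L'\vdash\beta(p)\leftrightarrow\Box p$. Suppose that the axioms in $X$ become theorems of $L$ when $\Box$ is replaced by $\beta$. If $L$ has UIP (resp., ULIP), then so does $L'$.
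\end{lemma}
\begin{proof}
Let $\phi^\beta$ be the result of the replacement in $\phi$. Then $\lit(\phi^\beta)\subseteq\lit(\phi)$ and $L'\vdash\phi\leftrightarrow\phi^\beta$. By induction on derivations, $L'\vdash\phi$ implies $L\vdash\phi^\beta$. Let $\chi$ be $\exists_\tau\phi^\beta$ in $L$. Then $L'\vdash\phi\to\chi$. If $\theta\in\Fm(\tau)$ and $L'\vdash\phi\to\theta$, then $L\vdash\phi^\beta\to\theta^\beta$. Hence $L\vdash\chi\to\theta^\beta$, and so $L'\vdash\chi\to\theta$.
\end{proof}

\section{Uniform Lyndon Interpolation}\label{sec:pos}

\subsection{Extensions of $\lgc{E}$}
\begin{theorem}\label{thm:E}
For every set $\Gamma$ of reduction principles, $L=\lgc{E}+\Gamma+\Theta$ has ULIP.
\end{theorem}

We build an $L$-algebra by adding the modalities of one element at a time, and then eliminate these additions in reverse order.

For $\mu,\nu\in S$, write $\mu\preceq\nu$ if $L\vdash\mu p\to\nu p$, and $\mu\approx\nu$ if $\mu\preceq\nu\preceq\mu$. Then $\mu\preceq\nu$ implies $\mu\kappa\preceq\nu\kappa$ and $\nu^d\preceq\mu^d$, and $\mu\approx\nu$ implies $\kappa\mu\approx\kappa\nu$.

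Let $A$ be a Boolean algebra and $r\in A\setminus\{0,1\}$. Consider the pairs $(w,Y)$ in which $w$ is an ultrafilter of $A$, the set $Y\subseteq S$ is upward closed, and $\eps\in Y$ iff $r\in w$. Identify $a\in A$ with the set of pairs such that $a\in w$, and let $y_\mu$ be the set of pairs such that $\mu\in Y$. These sets generate a Boolean algebra $A[r]\supseteq A$, in which $y_\eps=r$. Restriction to the pairs with $Y\in\{\varnothing,S\}$ is a homomorphism $\pi:A[r]\to A$ that fixes $A$ and sends every $y_\mu$ to $r$.

For an expression
\begin{equation}\label{eq:term}
x=a\wedge\bigwedge_{\mu\in I}y_\mu\wedge\bigwedge_{\nu\in J}\neg y_\nu\qquad(a\in A,\ I,J\subseteq S\text{ finite}),
\end{equation}
let $x^\circ\in A$ be the meet of $a$, of $r$ in case $\mu\preceq\eps$ for some $\mu\in I$, and of $\neg r$ in case $\eps\preceq\nu$ for some $\nu\in J$. Clearly $x\le x^\circ$.

\begin{lemma}\label{lem:step}
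\begin{description}
\item[$(i)$] $x=0$ iff $x^\circ=0$ or $\mu\preceq\nu$ for some $\mu\in I$ and $\nu\in J$.
\item[$(ii)$] $y_\mu\le y_\nu$ iff $\mu\preceq\nu$. Moreover, $y_\mu\ne\neg y_\nu$, and $y_\mu\in A$ only if $y_\mu=r$.
\end{description}
\end{lemma}
\begin{proof}
In $(i)$, the direction from right to left is clear. If the right side fails, take an ultrafilter $w\ni x^\circ$. Let $Y$ be the upward closure of $I\cup\{\eps\}$ if $r\in w$, and of $I$ otherwise. Then $(w,Y)\in x$.

For $(ii)$, if $\mu\not\preceq\nu$, then $(y_\mu\wedge\neg y_\nu)^\circ$ is $1$, $r$ or $\neg r$, so $y_\mu\not\le y_\nu$ by $(i)$. The converse is immediate, and the other two claims follow by applying $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
\emph{The algebra.} Let $A_0$ be the Boolean algebra freely generated by the variables over $F_\varnothing$, the algebra of variable-free formulas. At first, $\Box$ is defined only on $F_\varnothing$, as in $F$. Given $A_n$, choose $r_n\in A_n$ at which $\Box$ is still undefined, and put $A_{n+1}=A_n[r_n]$. For the generators $y_\mu$ of this step, set
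\[
\Box y_\mu=y_{\Box\mu},\qquad\Box\neg y_\mu=\neg y_{\Dia\mu}.
\]
The domain of $\Box$ stays closed under negation, and by Lemma~\ref{lem:step}$(ii)$ the definition is unambiguous. Each step adds only two elements of $A_n$ to the domain, and all the algebras are countable. So the $r_n$ can be chosen in such a way that $\Box$ is total on $A=\bigcup_nA_n$. We have $\kappa y_\mu=y_{\kappa\mu}$ and $\kappa\neg y_\mu=\neg y_{\kappa^d\mu}$ for all $\kappa\in S$. It follows that $A$ is an $L$-algebra.

Define a Boolean homomorphism $g:A\to F$ that fixes $F_\varnothing$ and the variables, by putting $g(y_\mu)=\mu\,g(r_n)$ at step $n$. This is possible because, for every ultrafilter $u$ of $F$, the pair $(g^{-1}u,\{\mu:\mu\,g(r_n)\in u\})$ is one of the pairs used to define $A_n[r_n]$. The map $g$ preserves $\Box$. Hence $\phi\le\psi$ holds in $L$ iff it holds for the values of $\phi$ and $\psi$ in $A$.

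\emph{Vocabularies.} Let $A_0(\rho)$ be the lattice generated by $F_\varnothing\cup\rho$. Let $A_{n+1}(\rho)$ be the lattice generated by $A_n(\rho)$, by all $y_\mu$ of step $n$ if $r_n\in A_n(\rho)$, and by all their negations if $\neg r_n\in A_n(\rho)$. The map $\pi$ sends $A_{n+1}(\rho)$ into $A_n(\rho)$, so $A_m(\rho)\cap A_n=A_n(\rho)$ for $m\ge n$.

If some $y_\mu$ of step $n$ lies in $\bigcup_mA_m(\rho)$, then it lies in $A_{n+1}(\rho)$. Therefore $r_n=\pi(y_\mu)\in A_n(\rho)$, and $\Box y_\mu,\Dia y_\mu\in A_{n+1}(\rho)$. The same holds for $\neg y_\mu$. So $\bigcup_mA_m(\rho)$ is closed under $\Box$ and $\Dia$, and it is exactly the set of values of the formulas in $\Fm(\rho)$.

\emph{Elimination.} We show by induction on $n$ that every $x\in A_n(\rho)$ has a least upper bound $x^*$ in $A_n(\tau)$, that $x^*\in A_n(\rho\cap\tau)$, and that $x^*$ does not change when $n$ increases. This proves the theorem. Since $*$ can be computed disjunct by disjunct, it suffices to consider non-zero meets of generators.

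For $n=0$, delete the literals outside $\tau$ from such a meet. For the inductive step, write $r=r_n$ and let $x\ne0$ be as in \eqref{eq:term}. Here $a\in A_n(\rho)$, the set $I$ is empty unless $r\in A_n(\rho)$, and $J$ is empty unless $\neg r\in A_n(\rho)$. Then $x^\circ\in A_n(\rho)$. Define $x^*$ as the meet of
\[
(x^\circ)^*,\qquad\bigwedge_{\mu\in I}y_\mu\ \text{ if }r\in A_n(\tau),\qquad\bigwedge_{\nu\in J}\neg y_\nu\ \text{ if }\neg r\in A_n(\tau).
\]
By the induction hypothesis, any $z\in A_n(\rho)\cap A_n(\tau)$ equals $z^*$ and so lies in $A_n(\rho\cap\tau)$. Hence $x\le x^*\in A_{n+1}(\rho\cap\tau)$. For $I=J=\varnothing$ we recover the previous value of $x^*$.

Every element of $A_{n+1}(\tau)$ is a meet of elements
\[
z=b\vee\bigvee_{\nu\in I'}y_\nu\vee\bigvee_{\mu\in J'}\neg y_\mu,
\]
where $b\in A_n(\tau)$, the set $I'$ is empty unless $r\in A_n(\tau)$, and $J'$ is empty unless $\neg r\in A_n(\tau)$. Suppose $x\le z\ne1$, and apply Lemma~\ref{lem:step}$(i)$ to $x\wedge\neg z$. As $x\ne0$ and $z\ne1$, there are three cases.
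\begin{itemize}
\item $\mu\preceq\nu$ for some $\mu\in I$ and $\nu\in I'$. Then $x^*\le y_\mu\le y_\nu\le z$.
\item $\mu\preceq\nu$ for some $\mu\in J'$ and $\nu\in J$. Then $x^*\le\neg y_\nu\le\neg y_\mu\le z$.
\item $x^\circ\wedge(\neg z)^\circ=0$. The element $\neg((\neg z)^\circ)$ belongs to $A_n(\tau)$ and lies between $x^\circ$ and $z$. Hence $x^*\le(x^\circ)^*\le z$.\qedhere
\end{itemize}
\end{proof}

\subsection{Extensions of $\lgc{M}$}\label{sub:M}
\begin{definition}
Let $\Gamma$ be a set of guarded reduction principles. The pair $(\Gamma,\Theta)$ is \emph{admissible} if at least one of the following holds:
\begin{description}
\item[$(a)$] $\Theta=\{(N),(P)\}$;
\item[$(b)$] $\Gamma\subseteq\{(D),(4),(5),\Dia p\to\Box p\}$;
\item[$(c)$] $\Dia$ does not occur in $\Gamma$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:M}
If $(\Gamma,\Theta)$ is admissible, then $L=\lgc{M}+\Gamma+\Theta$ has ULIP. The formula $\exists_\tau\phi$ is obtained as follows. Write $\phi$ as a disjunction of conjunctions of basic formulas, and delete the $L$-inconsistent disjuncts. In the others, replace each literal conjunct outside $\tau$ by $\top$, and each conjunct $\hs\psi$ by $\hs\exists_\tau\psi$.
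\end{theorem}

Fix $L$ and $\tau$, and let $\Gamma'$ consist of the members of $\Gamma$ and their duals. Admissibility is used only through the following lemma. We make no claim about pairs that are not admissible.

\begin{lemma}\label{lem:suffix}
Let $\mu p\to\nu p$ be in $\Gamma'$, and let $x\in F$ satisfy $\mu x\ne0$. Then $\kappa x\neq0$ for every non-empty suffix $\kappa$ of $\nu$.
\end{lemma}
\begin{proof}
We have $\nu x\ne0$, so the claim holds if all letters of $\nu$ preserve $0$. This covers $(a)$. In case $(b)$, every non-empty suffix of $\nu$ is $\mu$ or $\nu$. In case $(c)$, the word $\nu$ is a power of $\Box$ or of $\Dia$. If $(P)\in\Theta$, then $\Box$ preserves $0$. If not, the two-element algebra with $\Box$ constantly $1$ validates $L$, so no element $\Box y$ of $F$ is $0$. For $\Dia$, argue in the same way with $(N)$ and with $\Box$ constantly $0$.
\end{proof}

A \emph{filter over} $x\in F$ is a filter of the lattice $F_\tau$ whose members all lie above $x$, and which is the whole of $F_\tau$ if $x=0$. A \emph{label} is a triple $t=(x,U,V)$, where $U$ is a filter over $x$ and $V$ is a filter over $\neg x$. We write $|t|=x$, $U(t)=U$ and $\neg t=(\neg x,V,U)$. The set $\Lab$ of labels is ordered by
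\[
s\le t\iff|s|\le|t|,\quad U(s)\supseteq U(t),\quad U(\neg t)\supseteq U(\neg s).
\]
Negation is an order-reversing involution. Define the labels $\Box t$ and $\Dia t$ by the equations $|\hs t|=\hs|t|$, $\neg\Box t=\Dia\neg t$ and
\[
U(\hs t)=\begin{cases}F_\tau&\text{if }\hs|t|=0,\\ \{z\in F_\tau:z\ge\hs u\text{ for some }u\in U(t)\}&\text{otherwise.}\end{cases}
\]
Both operations are monotone on $\Lab$.

\begin{lemma}\label{lem:lab}
If $\mu p\to\nu p$ is in $\Gamma'$, then $\mu t\le\nu t$ for every label $t$.
\end{lemma}
\begin{proof}
Clearly $|\mu t|\le|\nu t|$. We show that $U(\mu t)\supseteq U(\nu t)$. If $\mu|t|=0$, then $U(\mu t)=F_\tau$. Otherwise, by Lemma~\ref{lem:suffix}, $U(\nu t)$ is generated by the elements $\nu u$ with $u\in U(t)$. Each of them lies above $\mu u$, which belongs to $U(\mu t)$. The remaining inclusion $U(\neg\nu t)\supseteq U(\neg\mu t)$ is the one just proved, applied to the dual principle and the label $\neg t$.
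\end{proof}

Let $W$ be the set of pairs $(w,v)$ such that $w$ is an ultrafilter of $F$, the set $v\subseteq\Lab$ is upward closed and contains exactly one of $t$ and $\neg t$ for each label $t$, and $U(t)\subseteq w$ for all $t\in v$. For $t\in\Lab$ and $z\in F$, put
\[
e(t)=\{(w,v)\in W:t\in v\},\qquad\widehat z=\{(w,v)\in W:z\in w\}.
\]
The map $e$ is monotone and preserves negation, and $e(t)\subseteq\widehat u$ for $u\in U(t)$. In particular, $e(t)=\varnothing$ if $|t|=0$, and $e(t)=W$ if $|t|=1$.

\begin{lemma}\label{lem:split}
Suppose that $|t_1|\wedge\dots\wedge|t_k|\ne0$, that $z\in F_\tau$, and that $e(t_1)\cap\dots\cap e(t_k)\subseteq\widehat z$. Then $z\ge u_1\wedge\dots\wedge u_k$ for some $u_i\in U(t_i)$.
\end{lemma}
\begin{proof}
If not, there is an ultrafilter $w$ that contains $\neg z$ and includes every $U(t_i)$. The set
\[
Z=\{s\in\Lab:s\ge t_i\text{ for some }i\}\cup\{s\in\Lab:U(\neg s)\not\subseteq w\}
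\]
is upward closed. We check that it never contains both $s$ and $\neg s$. If $s\ge t_i$ and $\neg s\ge t_j$, then $|t_i|\wedge|t_j|=0$, contrary to the hypothesis. If $s\ge t_i$, then $U(s)\subseteq U(t_i)\subseteq w$, so $\neg s$ is not in the second part of $Z$. Finally, $u\vee u'=1$ for all $u\in U(s)$ and $u'\in U(\neg s)$, so at least one of these two filters is included in $w$.

Put $v=Z\cup\{s:\neg s\notin Z\text{ and }|s|\in w\}$. This set is upward closed and contains exactly one of $s$ and $\neg s$ for each $s$. If $s\in v$, then $\neg s\notin Z$, and hence $U(s)\subseteq w$. So $(w,v)$ belongs to every $e(t_i)$ but not to $\widehat z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Let $H$ be the Boolean algebra of subsets of $W$ generated by the sets $e(t)$. For every ultrafilter $w$, the pair $(w,\{t:|t|\in w\})$ is in $W$. Restriction to these pairs gives a homomorphism $h\mapsto|h|$ from $H$ to $F$ such that $|e(t)|=|t|$, and such that $h\subseteq\widehat z$ implies $|h|\le z$. Define
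\[
U(h)=\begin{cases}F_\tau&\text{if }|h|=0,\\ \{z\in F_\tau:h\subseteq\widehat z\,\}&\text{otherwise,}\end{cases}\qquad d(h)=(|h|,U(h),U(\neg h)).
\]
The map $d:H\to\Lab$ is monotone and preserves negation. By Lemma~\ref{lem:split} with $k=1$, we have $d(e(t))=t$.

Now put $\Box h=e(\Box d(h))$. This operation is monotone, and $\Dia h=e(\Dia d(h))$. Since $d\circ e$ is the identity,
\[
\mu h=e(\mu\,d(h))\qquad\text{for every \emph{non-empty} word }\mu.
\]
As $\Gamma$ is guarded, Lemma~\ref{lem:lab} shows that $H$ validates $\Gamma$. It validates $\Theta$ because $e(t)$ is $W$ or $\varnothing$ when $|t|$ is $1$ or $0$. So $H$ is an $L$-algebra.

For a literal $\ell$, let $U_\ell$ be the filter generated by $\ell$ if $\ell\in\tau$, and $\{1\}$ otherwise. Evaluate formulas in $H$ by $\sem p=e(p,U_p,U_{\neg p})$. By induction, $|\sem\phi|=\phi$ for all $\phi$, and
\begin{equation}\label{eq:up}
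\sem\theta\subseteq\widehat\theta\qquad\text{for all }\theta\in\Fm(\tau).
\end{equation}
In the modal step for \eqref{eq:up}, the induction hypothesis gives $\theta\in U(\sem\theta)$. Hence $\hs\theta\in U(\hs d(\sem\theta))$, and therefore $\sem{\hs\theta}\subseteq\widehat{\hs\theta}$.

If $\phi\le\theta\in\Fm(\tau)$, then $\sem\phi\subseteq\sem\theta\subseteq\widehat\theta$. Conversely, all members of $U(\sem\phi)$ lie above $\phi$. Thus
\begin{equation}\label{eq:true}
U(\sem\phi)=\{z\in F_\tau:\phi\le z\}.
\end{equation}

We now verify the stated recursion by induction on modal depth. The formula it produces is a consequence of $\phi$ and belongs to $\Fm(\lit(\phi)\cap\tau)$. Let $\alpha_1\wedge\dots\wedge\alpha_k$ be a consistent disjunct of $\phi$, and let $\alpha_i^*$ be the formula that replaces $\alpha_i$. Then $\sem{\alpha_i}=e(t_i)$ for a label $t_i$ such that $|t_i|=\alpha_i$ and $U(t_i)$ is generated by $\alpha_i^*$. For literals this holds by definition. For $\alpha_i=\hs\psi$, take $t_i=\hs d(\sem\psi)$ and use \eqref{eq:true} and the induction hypothesis. If $\phi\le\theta\in\Fm(\tau)$, then $\bigcap_ie(t_i)\subseteq\widehat\theta$, and Lemma~\ref{lem:split} gives $\alpha_1^*\wedge\dots\wedge\alpha_k^*\le\theta$.
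\end{proof}

\subsection{Conditional logics}
\begin{theorem}\label{thm:cond}
If $(\Gamma,\Theta)$ is admissible, then $\lgc{CM}+\Gamma+\Theta$ has UIP. If $\Dia$ does not occur in $\Gamma$, it has ULIP.
\end{theorem}
\begin{proof}
Let $F$ be the Lindenbaum algebra of the conditional logic, and define $\Lab$, $H$, $e$ and $d$ as in Subsection~\ref{sub:M}. Lemma~\ref{lem:split} is unchanged, and Lemma~\ref{lem:suffix} holds for each operator $\Box_x$ with the same proof.

For ULIP, call a label $s$ \emph{available for $\Dia$} if $|s|\in U(s)$, and \emph{available for $\Box$} if $\neg|s|\in U(\neg s)$. For UIP, where $\tau$ is symmetric, call $s$ available for both connectives if both conditions hold, and for neither otherwise.

Define $\hs_st$ by $|\hs_st|=\hs_{|s|}|t|$, by $\neg\Box_st=\Dia_s\neg t$, and by the following clauses. If $|\hs_st|=0$, then $U(\hs_st)=F_\tau$. Otherwise $U(\hs_st)$ is generated by $\{\hs_{|s|}u:u\in U(t)\}$ if $s$ is available for $\hs$, and is $\{1\}$ if it is not. These operations are monotone in $t$.

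Under either hypothesis of the theorem, $s$ is available for all letters of a given principle in $\Gamma'$ or for none of them. In the first case the proof of Lemma~\ref{lem:lab} applies to the operators indexed by $s$. In the second case, $\mu_s|t|\ne0$ implies $U(\nu_st)=\{1\}$, so the required inclusion is trivial. Hence $\Box_{h'}h=e(\Box_{d(h')}d(h))$ turns $H$ into an algebra for the logic.

The induction for \eqref{eq:up} goes through. Indeed, if $\hs_\alpha\beta\in\Fm(\tau)$, then the induction hypothesis for $\alpha$ or $\neg\alpha$ (for UIP, both) shows that $d(\sem\alpha)$ is available for $\hs$. So \eqref{eq:true} holds. Consequently $d(\sem\alpha)$ is available for $\Dia$ iff $\alpha\in F_\tau$, and for $\Box$ iff $\neg\alpha\in F_\tau$. The last paragraph of the proof of Theorem~\ref{thm:M} now applies with
\[
(\Dia_\alpha\beta)^*=\Dia_{\exists_\tau\alpha}\exists_\tau\beta\ \text{ if }\alpha\equiv\exists_\tau\alpha,\qquad
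(\Box_\alpha\beta)^*=\Box_{\neg\exists_\tau\neg\alpha}\exists_\tau\beta\ \text{ if }\neg\alpha\equiv\exists_\tau\neg\alpha,
\]
and with $\top$ in the remaining cases.
\end{proof}

\begin{remark}
The second claim needs a restriction on $\Gamma$. Conditional excluded middle is the principle $\Dia p\to\Box p$. The argument of \cite[Section 5]{AIJ} uses only this axiom and ULIP to derive $(p\triangleright r)\vee(q\triangleright\neg r)$, which is shown there to be unprovable even in $\lgc{CKCEM}$.
\end{remark}

\subsection{The logics $\lgc{MT4}$ and $\lgc{MTN4}$}
The axiom $(T)$ is not guarded, and in its presence $\exists_\tau$ no longer commutes with $\Box$. For example, $\Box(p\wedge(q\to\neg\Box p))$ implies $\neg q$. A different recursion is needed.

\begin{theorem}\label{thm:MT4}
The logics $\lgc{MT4}$ and $\lgc{MTN4}$ have ULIP.
\end{theorem}
\begin{proof}
Fix $\phi$ and $\tau$, and let $\Sigma=\Sub(\phi)$ be the set of subformulas of $\phi$, with literals regarded as atomic. Call $t\subseteq\Sigma$ \emph{saturated} if it is consistent and contains both conjuncts of each of its conjunctions, a disjunct of each of its disjunctions, and $\alpha$ whenever it contains $\Box\alpha$.

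We define $\alpha^\exists$ for $\alpha\in\Sigma$, and $\alpha^*$ for basic $\alpha\in\Sigma$, by simultaneous recursion. For $t\subseteq\Sigma$, let $t^*$ be the conjunction of the formulas $\alpha^*$ for basic $\alpha\in t$. Put $\ell^*=\ell$ for literals $\ell\in\tau$ and $\ell^*=\top$ for other literals, and
\begin{align*}
\alpha^\exists&=\bigvee\{t^*:t\text{ saturated},\ \alpha\in t\subseteq\Sub(\alpha)\},\\
(\Dia\alpha)^*&=\Dia\alpha^\exists,\\
(\Box\alpha)^*&=\Box\bigvee\{(t\setminus\{\Box\alpha\})^*:t\text{ saturated},\ \Box\alpha\in t\subseteq\Sub(\Box\alpha)\}.
\end{align*}
All these formulas are in $\Fm(\lit(\phi)\cap\tau)$. By $(T)$, the set $w\cap\Sub(\alpha)$ is saturated for every ultrafilter $w$ of $F$. Hence, by induction, $\alpha\le\alpha^\exists$ and $\alpha\le\alpha^*$. In the case of a box, write $(\Box\alpha)^*=\Box\beta$. Then $\Box\alpha\le\beta$, so $\Box\alpha\le\Box\Box\alpha\le\Box\beta$. Note also that
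\begin{equation}\label{eq:box}
(\Box\alpha)^*\le\beta\wedge\Box\beta\equiv(\Box\alpha)^\exists.
\end{equation}

Let $W$ be the set of pairs $(t,w)$ such that $t$ is saturated, $w$ is an ultrafilter of $F$, and $t^*\in w$. Put $[\alpha]=\{(t,w):\alpha\in t\}$ and $\widehat z=\{(t,w):z\in w\}$. Two facts are immediate:
\begin{description}
\item[$(i)$] $(w\cap\Sigma,w)\in W$ for every ultrafilter $w$;
\item[$(ii)$] if $\alpha\in\Sigma$ and $[\alpha]\subseteq\widehat z$, then $\alpha^\exists\le z$.
\end{description}
Call the sets $[\Box\alpha]$ for $\Box\alpha\in\Sigma$, and the sets $\widehat{\Box z}$ for $z\in F$, \emph{open}. For $X\subseteq W$, let $\Box X$ be the union of the open sets included in $X$. This validates $(M)$, $(T)$ and $(4)$. It validates $(N)$ if the logic contains it, since then $W=\widehat{\Box\top}$. Evaluate formulas by $\sem p=[p]\cup(\widehat p\setminus[\neg p])$.

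First we show that $[\alpha]\subseteq\sem\alpha$ for $\alpha\in\Sigma$. The propositional cases are clear, and $[\Box\alpha]$ is an open subset of $[\alpha]$. Let $(t,w)\in[\Dia\alpha]$. We must show that every open set $O\ni(t,w)$ meets $[\alpha]$. Suppose $O=[\Box\beta]$. Then $\Box\beta\wedge\alpha$ is consistent, for otherwise $\Box\beta\le\Box\Box\beta\le\Box\neg\alpha$, contradicting the consistency of $t$. So $O$ meets $[\alpha]$ by $(i)$. Suppose $O=\widehat{\Box z}$ misses $[\alpha]$. Then $\alpha^\exists\le\Dia\neg z$ by $(ii)$, so $\Dia\alpha^\exists\le\Dia\neg z$ by $(4)$. This is impossible, as $w$ contains both $\Dia\alpha^\exists$ and $\Box z$.

Next we show that $\sem\theta\subseteq\widehat\theta$ for $\theta\in\Fm(\tau)$. For literals this follows from $[\ell]\subseteq\widehat\ell$, which holds for $\ell\in\tau$. Assume the claim for $\theta$. The open set $\widehat{\Box\neg\theta}$ misses $\sem\theta$, which gives the claim for $\Dia\theta$. For $\Box\theta$, let $O\subseteq\widehat\theta$ be open. If $O=\widehat{\Box z}$, then $\Box z\le\theta$ by $(i)$, so $\Box z\le\Box\theta$ by $(4)$. If $O=[\Box\alpha]$, then $(\Box\alpha)^*\le\theta$ by $(ii)$ and \eqref{eq:box}. Since $(\Box\alpha)^*$ begins with $\Box$, we get $(\Box\alpha)^*\le\Box\theta$. In both cases $O\subseteq\widehat{\Box\theta}$.

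Finally, if $\phi\le\theta\in\Fm(\tau)$, then $[\phi]\subseteq\sem\phi\subseteq\sem\theta\subseteq\widehat\theta$, and $\phi^\exists\le\theta$ by $(ii)$.
\end{proof}

\section{Beyond the Classical Base}\label{sec:base}
A \emph{base} is a variety $\V$ of bounded lattices with further operations, each of which preserves or reverses the order in each argument. Its formulas are its terms, and $\phi\le\psi$ means that this inequality is valid. An occurrence is negative if it lies within an odd number of order-reversing arguments, and positive otherwise. This defines $\lit(\phi)$, where $\neg p$ is now only a marker for negative occurrences. Definition~\ref{def:int} applies with one addition. As there may be no negation, UIP and ULIP also require a formula $\forall_\tau\phi\in\Fm(\rho\cap\tau)$ such that $\theta\le\phi$ iff $\theta\le\forall_\tau\phi$, for all $\theta\in\Fm(\tau)$.

Add to the language any set of new finitary connectives, called \emph{operators}. A \emph{left term} is built from variables, $\bot$ and $\top$ by operators and $\wedge$. A \emph{right term} is built in the same way with $\vee$ instead of $\wedge$. An inequality $\sigma\le\sigma'$ is \emph{guarded} if $\sigma$ is a left term, $\sigma'$ is a right term, and each of them is $\bot$, is $\top$, or has an operator as its main connective. Examples, with independent operators $\Box$, $\Dia$ and $\circ$, are
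\[
\top\le\Box\top,\qquad\Dia\Box p\le\Box\Dia p,\qquad\Box(p\wedge\Dia q)\le\Dia(q\vee\Box p),\qquad(p\circ q)\circ r\le p\circ(q\circ r).
\]

\begin{theorem}\label{thm:transfer}
Let $\V$ be a base and $\Gamma$ a set of guarded inequalities. Let $\W$ be the variety of all expansions of $\V$-algebras by operators that are monotone in each argument and satisfy $\Gamma$. If $\V$ has CIP, LIP, UIP or ULIP, then $\W$ has the same property.
\end{theorem}

For instance, $\W$ has ULIP when the base is classical logic, $\lgc{K}$ or $\lgc{GL}$ \cite{Kur}. It has ULIP over intuitionistic logic, whose ULIP follows from \cite{AIJ2} by erasing the modality. It has UIP over $\lgc{FL_e}$ and $\lgc{FL_{ew}}$ with bounds \cite{ADO}.

We may assume that $\W$ is non-trivial. Let $F$ be its free algebra on the variables, with sublattices $F_\tau$ as before. Reversing the order turns a base into a base and guarded inequalities into guarded inequalities, so we may argue by order duality.

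\begin{lemma}\label{lem:prop}
Let $f$ be an operator and $\theta\in\Fm(\tau)$. If $f(\phi_1,\dots,\phi_n)\le\theta$, then there are $\theta_i\in\Fm(\tau)$ such that $\phi_i\le\theta_i$ and $f(\theta_1,\dots,\theta_n)\le\theta$. The same holds with all three inequalities reversed.
\end{lemma}
\begin{proof}
By duality it suffices to prove the first claim. A label is now a triple $t=(|t|,U(t),I(t))$. Here $|t|\in F$, the set $U(t)$ is a filter of $F_\tau$ consisting of upper bounds of $|t|$, and $I(t)$ is an ideal of $F_{\neg\tau}$ consisting of lower bounds of $|t|$. Order the labels componentwise, filters by reverse inclusion. They form a bounded lattice $\Lab$.

An operator $f$ acts on labels as in $F$ in the first component. In the second it yields the filter generated by the elements $f(u_1,\dots,u_n)$ with $u_i\in U(t_i)$, and in the third the ideal generated in the same way. Since filters and ideals are directed, induction shows that this description is valid for every term in $\wedge$, $\vee$, $\bot$, $\top$ and the operators. Hence $\Lab$ satisfies $\Gamma$.

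Let $H$ be the $\V$-algebra with generators $\widehat z$ for $z\in F$ and $e(t)$ for $t\in\Lab$, and with the following relations:
\begin{itemize}
\item $z\mapsto\widehat z$ preserves the operations of $\V$;
\item $e(s)\le e(t)$ for $s\le t$;
\item $\widehat l\le e(t)\le\widehat u$ for $l\in I(t)$ and $u\in U(t)$.
\end{itemize}
The assignments $\widehat z\mapsto z$ and $e(t)\mapsto|t|$ define a $\V$-homomorphism $h\mapsto|h|$ from $H$ to $F$. Define a monotone map $d:H\to\Lab$ by
\[
d(h)=\bigl(|h|,\ \{u\in F_\tau:h\le\widehat u\},\ \{l\in F_{\neg\tau}:\widehat l\le h\}\bigr).
\]

We claim that $d(e(t))=t$. Suppose $e(t)\le\widehat z$ with $z\in F_\tau$. This follows in $\V$ from a finite set $R$ of relations. Let $u_0$ be the meet of all $u$ such that $R$ contains a relation $e(s)\le\widehat u$ with $s\ge t$. Then $u_0\in U(t)$. For a label $s$, let $l_s$ be the join of all $l$ such that $R$ contains a relation $\widehat l\le e(s')$ with $s'\le s$. Then $l_s\le|s|$. Interpret each $\widehat y$ as $y$, and interpret $e(s)$ as $l_s\vee u_0$ if $s\ge t$ and as $l_s$ otherwise. This satisfies $R$ in $F$. Hence $u_0\le z$, and so $z\in U(t)$. The argument for ideals is dual, and the claim follows.

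Define the operators on $H$ by $f(h_1,\dots,h_n)=e(f(dh_1,\dots,dh_n))$. They are monotone. The maps $d$ and $e$ preserve the bounds, and $d$ preserves the operators. Moreover, $d(h\wedge h')\le dh\wedge dh'$ and $dh\vee dh'\le d(h\vee h')$. So for a left term $\sigma$ and a right term $\sigma'$,
\[
d(\sigma(\bar h))\le\sigma(d\bar h),\qquad\sigma'(d\bar h)\le d(\sigma'(\bar h)).
\]
If $\sigma\le\sigma'$ is in $\Gamma$, then $\sigma(\bar h)$ and $\sigma'(\bar h)$ lie in the range of $e$, by guardedness. Therefore
\[
\sigma(\bar h)=e\,d(\sigma(\bar h))\le e(\sigma(d\bar h))\le e(\sigma'(d\bar h))\le e\,d(\sigma'(\bar h))=\sigma'(\bar h).
\]
Thus $H\in\W$.

Put $\sem p=e(p,U_p,I_p)$. Here $U_p$ is generated by $p$ if $p\in\tau$ and is $\{1\}$ otherwise, and $I_p$ is generated by $p$ if $\neg p\in\tau$ and is $\{0\}$ otherwise. Then $|\sem\phi|=\phi$ for all $\phi$. A simultaneous induction, as for \eqref{eq:up}, gives $\sem\psi\le\widehat\psi$ for $\psi\in\Fm(\tau)$ and $\widehat\psi\le\sem\psi$ for $\psi\in\Fm(\neg\tau)$. As in \eqref{eq:true}, it follows that $U(d\sem\phi)$ is the set of all upper bounds of $\phi$ in $F_\tau$. Since $d\sem{f(\phi_1,\dots,\phi_n)}=f(d\sem{\phi_1},\dots,d\sem{\phi_n})$, the lemma follows from the definition of $f$ on labels.
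\end{proof}

An \emph{atom} is a variable or a formula whose main connective is an operator. Every formula is a $\V$-term in atoms, which we call its \emph{outer} atoms. A map $g$ from atoms to a $\V$-algebra is \emph{monotone} if it preserves $\le$ and sends atoms equivalent to $\bot$ or $\top$ to the corresponding bound. Such a map extends to all formulas as a $\V$-homomorphism.

\begin{lemma}\label{lem:atoms}
If $\phi\le\psi$ in $\W$ and $g$ is monotone, then $g(\phi)\le g(\psi)$.
\end{lemma}
\begin{proof}
Write $\phi\sqsubseteq\psi$ if $g(\phi)\le g(\psi)$ for all monotone $g$. The natural map into $F$ shows that $\sqsubseteq$ is contained in $\le$. The two relations agree on atoms and on $\bot,\top$. Hence the operators are monotone for $\sqsubseteq$, and all instances of $\Gamma$ hold for $\sqsubseteq$. The formulas modulo $\sqsubseteq$-equivalence therefore form an algebra in $\W$, and so $\le$ is contained in $\sqsubseteq$.
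\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For CIP and UIP, take all vocabularies to be symmetric. We use induction on the nesting depth of operators in $\phi\in\Fm(\rho)$, and show that $\phi$ has the required interpolants both as a premise and as a conclusion. By duality, it suffices to treat $\phi$ as a premise in the inductive step.

Let $\phi\le\theta\in\Fm(\tau)$. In both formulas, replace outer atoms equivalent to $\bot$ or $\top$ by these constants. Let $A$ and $B$ be the sets of outer atoms with a positive and a negative outer occurrence in $\phi$, respectively. Let $C$ and $K$ be the corresponding sets for $\theta$. Below, $a,b,c,k$ range over $A,B,C,K$.

\emph{Atoms.} We first find $a^+\in\Fm(\rho\cap\tau)$ and $b^-\in\Fm(\neg\rho\cap\neg\tau)$ such that
\begin{equation}\label{eq:bounds}
a\le a^+,\qquad a\le c\Rightarrow a^+\le c,\qquad b^-\le b,\qquad k\le b\Rightarrow k\le b^-.
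\end{equation}
If $a$ is a variable, let $a^+=a$ if $a\in\tau$, and $a^+=\top$ otherwise. In the latter case $a$ has no positive occurrence in $c$, so $a\le c$ implies $\top\le c[\top/a]\le c$.

Let $a=f(\phi_1,\dots,\phi_n)$. For UIP and ULIP, put $a^+=f(\exists_\tau\phi_1,\dots,\exists_\tau\phi_n)$. This works by Lemma~\ref{lem:prop}, and it does not depend on $\theta$. For CIP and LIP, apply Lemma~\ref{lem:prop} to each $c\ge a$, take interpolants $\chi_i$ of the resulting inequalities $\phi_i\le\theta_i$, and let $a^+$ be the meet of the formulas $f(\chi_1,\dots,\chi_n)$ so obtained. The formulas $b^-$ are defined dually.

\emph{An inequality of the base.} Take distinct variables $y_a$, $x_b$, $w_b$, $v_k$, and put
\[
\alpha_a=y_a\wedge\bigwedge_{b\ge a}x_b,\qquad\delta_k=v_k\wedge\bigwedge_{b\ge k}w_b.
\]
For an atom $z$, let $g(z)=\top$ if $z\equiv\top$, and otherwise let
\[
g(z)=\bigvee_{a\le z}\alpha_a\vee\bigvee_{k\le z}\delta_k.
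\]
This is a monotone map into the free $\V$-algebra.

Obtain $\phi^\flat$ from $\phi$ by replacing positive outer occurrences of $a$ by $\alpha_a$, and negative outer occurrences of $b$ by $x_b\vee w_b$. Obtain $\theta^\flat$ from $\theta$ by replacing positive outer occurrences of $c$ by $\gamma_c=\bigvee_{a\le c}y_a\vee\bigvee_{k\le c}v_k$, and negative outer occurrences of $k$ by $\delta_k$. We have
\[
\alpha_a\le g(a),\qquad g(b)\le x_b\vee w_b,\qquad g(c)\le\gamma_c,\qquad\delta_k\le g(k).
\]
Together with Lemma~\ref{lem:atoms}, this gives $\phi^\flat\le g(\phi)\le g(\theta)\le\theta^\flat$ in $\V$.

\emph{The interpolant.} The variables $x_b$ do not occur in $\theta^\flat$. So in $\V$ there is an interpolant $\chi$ of $\phi^\flat\le\theta^\flat$ in the variables $y_a$ and $w_b$. In the Lyndon cases, $y_a$ occurs only positively and $w_b$ only negatively in $\chi$, as this is so in $\phi^\flat$. In the uniform cases $\chi$ can be chosen independently of $\theta$, as $\phi^\flat$ does not depend on $\theta$.

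Substitute $a^+$, $b$, $b^-$, $k$ for $y_a$, $x_b$, $w_b$, $v_k$. By \eqref{eq:bounds}, $\phi^\flat$ becomes a formula above $\phi$, and $\theta^\flat$ becomes a formula below $\theta$. Hence $\chi$ becomes an interpolant in $\Fm(\rho\cap\tau)$, which in the uniform cases is independent of $\theta$.
\end{proof}

\section{Negative Results}\label{sec:neg}
We begin with the two ways in which $(C)$ destroys interpolation among the standard systems. The first result extends the counterexample for $\lgc{EC}$ and $\lgc{ECN}$ in \cite{AIJ}.

\begin{theorem}\label{thm:EC}
No logic between $\lgc{EC}$ and $\lgc{E}+\{C,N,P,D,T,B,4,5\}$ has CIP.
\end{theorem}
\begin{proof}
Put $\alpha=s\vee(p\wedge q)$ and $\beta=s\vee(r\wedge\neg q)$. As $\alpha\wedge\beta\equiv s$, the logic $\lgc{EC}$ proves $\Box\alpha\wedge\neg\Box s\to\neg\Box\beta$.

Let $X=\{1,\dots,5\}$. For $a\subseteq X$, define an operation on the power set of $X$ by $\Box_ab=b$ if $b\in\{\varnothing,a,X\setminus a,X\}$, and $\Box_ab=\varnothing$ otherwise. It validates all the listed axioms. Evaluate $s,q,p,r$ as $\{1\},\{2,3\},\{2\},\{4\}$. The point $1$ satisfies $\Box\alpha\wedge\neg\Box s$ when $a=\{1,2\}$, and it satisfies $\Box\beta$ when $a=\{1,4\}$. On the Boolean algebra generated by $s$ and $q$, both operations fix $X$ and send everything else to $\varnothing$. So every formula in $s$ and $q$ has the same value in the two models, and none is an interpolant.
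\end{proof}

\begin{theorem}\label{thm:MC4}
No logic between $\lgc{MC4}$ and $\lgc{S4}$ has UIP.
\end{theorem}
\begin{proof}
Let $\beta(p)=p\wedge(\Box\top\to\Box p)$, which is equivalent to $\Box p$ in $\lgc{S4}$. In $\lgc{MC4}$, the operation $\beta$ clearly satisfies $(M)$, $(C)$, $(N)$ and $(T)$. It satisfies $(4)$ because $\Box p\le\Box(p\wedge\Box p)\le\Box\beta(p)$. By Lemma~\ref{lem:trans}, UIP for the given logic would imply UIP for $\lgc{S4}$, contrary to \cite{GZ}.
\end{proof}

By Theorem~\ref{thm:M}, the logic $\lgc{MNP}+(\Box\Box p\to\Box p)$ has ULIP. The next result, in the style of the counterexamples in \cite{Marx}, shows that adding either $(C)$ or $(B)$ to it destroys even CIP. Recall that $(M)$ and $(B)$ together imply normality: they make $\Dia$ left adjoint to $\Box$, so $\Box$ preserves finite meets.

\begin{theorem}
No logic between $\lgc{K}+(\Box\Box p\to\Box p)$ and $\lgc{KDB}+(\Box\Box p\to\Box p)$ has CIP.
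\end{theorem}
\begin{proof}
Put
\[
\phi=\Dia b\wedge\Box(b\to p)\wedge\Box(m\to\Box\neg p),\qquad\psi=\Box(b\to r)\wedge\Box(\neg m\to\Box\neg r).
\]
In $\lgc{K}$, their conjunction implies $\Dia(p\wedge r)$ and $\Box\Box\neg(p\wedge r)$. So the smaller logic proves $\phi\to\neg\psi$.

Consider two undirected graphs on $\{g_0,g_1,g_2,g_3,x,y\}$. In both, the $g_i$ form a clique with loops, and there are the edges $xy$, $xg_0$, $xg_2$, $yg_1$ and $yg_3$. The first graph also has the edge $yg_0$, and the second has $yg_2$ instead. In both graphs the ends of every edge have a common neighbour, so the larger logic is valid.

Let $b$ hold at $g_1$ and $y$, let $m$ hold at $g_2$ and $g_3$, and let $p$ and $r$ hold at $y$ only. Then $x$ satisfies $\phi$ in the first graph and $\psi$ in the second. Every vertex has a neighbour satisfying $b$, one satisfying $m$, and one satisfying neither. Hence agreement on $b$ and $m$ is a bisimulation between the graphs, and there is no interpolant.
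\end{proof}

Finally, the consistency test in Theorem~\ref{thm:M} cannot be made effective.

\begin{theorem}
There is a finite set $\Gamma$ of guarded reduction principles such that $\lgc{MNP}+\Gamma$ is undecidable. This logic has ULIP, but no algorithm computes its uniform interpolants.
\end{theorem}
\begin{proof}
Take a finitely presented semigroup on two generators with an undecidable word problem \cite{Mat}. Code its generators by $\Box^3(\Dia\Box)^i\Dia^3$ for $i=1,2$. For each coded relation $\mu=\nu$, put $\mu p\to\nu p$ and $\nu p\to\mu p$ into $\Gamma$. Let $G$ be the quotient of the monoid $S$ by the coded relations and their duals. In a product of code words, code words occur only as factors of that product, and their duals do not occur at all. So $G$ has an undecidable word problem.

If $\mu=\nu$ in $G$, the logic proves $\mu p\leftrightarrow\nu p$. For the converse, let $H$ be the free Boolean algebra on $\{y_s:s\in G\}$. Let $Q$ consist of $0$, $1$ and the literals $y_s$, $\neg y_s$. Define a monotone operation on $Q$ by
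\[
\Box0=0,\qquad\Box1=1,\qquad\Box y_s=y_{\Box s},\qquad\Box\neg y_s=\neg y_{\Dia s}.
\]
Fix an ultrafilter $w$ of $H$, and extend the identity on $Q$ to a map $d:H\to Q$ as follows. For $h\notin Q$, let $d(h)=1$ if $h$ is above a literal and $d(h)=0$ if $h$ is below a literal. In the remaining case, let $d(h)$ be $1$ if $h\in w$ and $0$ if not. The literals form an antichain, so $d$ is well defined and monotone, and it preserves negation.

Put $\Box h=\Box d(h)$. Then $\mu h=\mu\,d(h)$ for non-empty $\mu$, so $H$ validates $\lgc{MNP}+\Gamma$. Since $\mu y_\eps=y_\mu$, the logic proves $\mu p\leftrightarrow\nu p$ only if $\mu=\nu$ in $G$. Hence it is undecidable.

A formula $\phi$ is inconsistent iff $\exists_\varnothing\phi\equiv\bot$, and variable-free formulas can be evaluated by $(N)$ and $(P)$. So computable interpolants would decide the logic.
\end{proof}

\section{The Standard Systems}\label{sec:class}
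We use the following published results.
\begin{itemize}
\item The logics $\lgc{K}$, $\lgc{KD}$, $\lgc{KT}$, $\lgc{KB}$, $\lgc{KDB}$, $\lgc{KTB}$, $\lgc{K5}$, $\lgc{KD5}$, $\lgc{K45}$, $\lgc{KD45}$, $\lgc{KB5}$ and $\lgc{S5}$ have ULIP \cite{Kur}.
\item The logic $\lgc{MC}$ has ULIP \cite{AIJ}.
\item The logics $\lgc{K4}$, $\lgc{KD4}$ and $\lgc{S4}$ have LIP (see \cite{Kuz,Kur}).
\end{itemize}

\begin{lemma}\label{lem:rest}
The logics $\lgc{MT}$, $\lgc{MTN}$, $\lgc{MCT}$ and $\lgc{MCP}$ have ULIP. The logics $\lgc{MC4}$, $\lgc{MCP4}$ and $\lgc{MCT4}$ have LIP.
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:trans} to $\lgc{M}$, $\lgc{MN}$ and $\lgc{MC}$ with $\beta(p)=p\wedge\Box p$, and to $\lgc{MC}$ with $\beta(p)=\Box p\wedge\neg\Box\bot$.

Let $L$ be one of the last three logics, so that $L+(N)$ is $\lgc{K4}$, $\lgc{KD4}$ or $\lgc{S4}$. If $L+(N)\vdash\chi$, then $L\vdash\Box\top\to\chi$. This follows by induction on derivations, using the monotonicity rule in place of replacement. For that rule, $\Box\top\wedge\alpha\le\beta$ gives
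\[
\Box\alpha\le\Box\Box\top\wedge\Box\alpha\le\Box(\Box\top\wedge\alpha)\le\Box\beta.
\]
Let $\chi^0$ result from $\chi$ by replacing its outermost boxed formulas by $\bot$ and its outermost diamond formulas by $\top$. Then $L\vdash\neg\Box\top\to(\chi\leftrightarrow\chi^0)$. If $L\vdash\chi$, then $\chi^0$ is a tautology, because the two-element algebra with $\Box$ constantly $0$ validates $L$.

Now let $L\vdash\phi\to\theta$. Take a Lyndon interpolant $\chi_1$ of this implication in $L+(N)$, and a classical Lyndon interpolant $\chi_0$ of $\phi^0\to\theta^0$. Then $(\Box\top\wedge\chi_1)\vee(\neg\Box\top\wedge\chi_0)$ is a Lyndon interpolant in $L$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $X\subseteq\{M,C,N,P,D,T,B,4,5\}$ and $L=\lgc{E}+X$.
\begin{description}
\item[$(i)$] If $C\in X$ and $M\notin X$, then $L$ does not have CIP.
\item[$(ii)$] If $M,C,4\in X$ and $B,5\notin X$, then $L$ has LIP but not UIP.
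\item[$(iii)$] In all other cases, $L$ has ULIP.
\end{description}
\end{theorem}
\begin{proof}
If $M\notin X$, apply Theorem~\ref{thm:EC} when $C\in X$, and Theorem~\ref{thm:E} otherwise. So let $M\in X$.

If $B\in X$ or $T,5\in X$, then $L$ contains $(B)$ and is therefore normal. It is $\lgc{KB}$, $\lgc{KDB}$, $\lgc{KTB}$, $\lgc{KB5}$ or $\lgc{S5}$. Assume from now on that neither condition holds.

Suppose $C\notin X$. If $T\notin X$, then Theorem~\ref{thm:M} applies, by clause $(b)$. If $T\in X$, then $(P)$ and $(D)$ are redundant, and $L$ is $\lgc{MT}$, $\lgc{MTN}$, $\lgc{MT4}$ or $\lgc{MTN4}$. These are covered by Lemma~\ref{lem:rest} and Theorem~\ref{thm:MT4}.

Suppose $C\in X$. Then $(P)$ and $(D)$ are equivalent, and both follow from $(T)$. If $5\in X$, then $(N)$ holds, since $\Dia\top\le\Box\Dia\top\le\Box\top$ and $\neg\Dia\top=\Box\bot\le\Box\top$. So $L$ is $\lgc{K5}$, $\lgc{KD5}$, $\lgc{K45}$ or $\lgc{KD45}$. If $4,5\notin X$, then $L$ is $\lgc{MC}$, $\lgc{MCP}$, $\lgc{MCT}$, $\lgc{K}$, $\lgc{KD}$ or $\lgc{KT}$. All these logics have ULIP.

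In the remaining case, which is $(ii)$, the logic is $\lgc{MC4}$, $\lgc{MCP4}$, $\lgc{MCT4}$, $\lgc{K4}$, $\lgc{KD4}$ or $\lgc{S4}$. These have LIP, and they lack UIP by Theorem~\ref{thm:MC4}.
\end{proof}

\begin{corollary}
Every logic axiomatized over $\lgc{E}$ by a subset of $\{M,N,P,D,T,B,4,5\}$ has ULIP.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AIJ} A.~Akbar Tabatabai, R.~Iemhoff and R.~Jalali. Uniform Lyndon interpolation for basic non-normal modal and conditional logics. arXiv:2208.05202, 2022.
\bibitem{AIJ2} A.~Akbar Tabatabai, R.~Iemhoff and R.~Jalali. Uniform Lyndon interpolation for intuitionistic monotone modal logic. arXiv:2208.04607, 2022.
\bibitem{ADO} M.~Alizadeh, F.~Derakhshan and H.~Ono. Uniform interpolation in substructural logics. \emph{Review of Symbolic Logic} 7, 2014.
\bibitem{vB} J.~van Benthem. Modal reduction principles. \emph{Journal of Symbolic Logic} 41, 1976.
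\bibitem{Bil} M.~B\'ilkov\'a. Uniform interpolation and propositional quantifiers in modal logics. \emph{Studia Logica} 85, 2007.
\bibitem{Chellas} B.~F.~Chellas. \emph{Modal Logic: An Introduction}. Cambridge University Press, 1980.
\bibitem{Dv1} L.~Dvorkin. Monotonicity versus positivity in modal logics. arXiv:2602.02837, 2026.
\bibitem{Dv2} L.~Dvorkin. Lyndon interpolation and amalgamation properties. arXiv:2612.35424, 2026.
\bibitem{GZ} S.~Ghilardi and M.~Zawadowski. Undefinability of propositional quantifiers in the modal system S4. \emph{Studia Logica} 55, 1995.
\bibitem{Han} H.~H.~Hansen. \emph{Monotonic Modal Logics}. Master's thesis, ILLC report PP-2003-24, University of Amsterdam, 2003.
\bibitem{Kur} T.~Kurahashi. Uniform Lyndon interpolation property in propositional modal logics. \emph{Archive for Mathematical Logic} 59, 2020. arXiv:1809.00943.
\bibitem{Kuz} R.~Kuznets. Proving Craig and Lyndon interpolation using labelled sequent calculi. In \emph{JELIA 2016}.
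\bibitem{Lip} P.~Lipparini. Preservation of superamalgamation by expansions. arXiv:2203.10570, 2022.
\bibitem{Marx} M.~Marx. \emph{Algebraic Relativization and Arrow Logic}. PhD thesis, University of Amsterdam, 1995.
\bibitem{Mat} Yu.~V.~Matiyasevich. Simple examples of undecidable associative calculi. \emph{Soviet Mathematics Doklady} 8, 1967.
\bibitem{Pat} D.~Pattinson. The logic of exact covers: completeness and uniform interpolation. In \emph{LICS 2013}.
\bibitem{Pitts} A.~M.~Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{Journal of Symbolic Logic} 57, 1992.
\bibitem{SV} L.~Santocanale and Y.~Venema. Uniform interpolation for monotone modal logic. In \emph{Advances in Modal Logic} 8, 2010.
\bibitem{Sato} Y.~Sato. Uniform Lyndon interpolation for the pure logic of necessitation with a modal reduction principle. arXiv:2503.10176, 2025.
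\bibitem{SSP} F.~Seifan, L.~Schr\"oder and D.~Pattinson. Uniform interpolation in coalgebraic modal logic. In \emph{CALCO 2017}.
\bibitem{Visser} A.~Visser. Uniform interpolation and layered bisimulation. In \emph{G\"odel '96}, Lecture Notes in Logic 6, 1996.
\end{thebibliography}

\end{document}
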